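\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\orb}{\pi_1^{orb}}

\begin{document}
\title[Finiteness for circle actions on $4$-manifolds]{On Chen's finiteness theorems for fixed-point free circle actions on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Chen stated two finiteness theorems for fixed-point free circle actions on $4$-manifolds whose
fundamental group has infinite center. One counts actions and the other counts manifolds. We give a
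short argument, based on splittings over finite groups, which proves the first theorem and the
topological case of the second in full. It also proves the smooth case of the second, except for one
explicit family of actions with fundamental group $\Z\times\Z_k$, $k\geq 2$. The orbit spaces in this
family include counterexamples to a lemma of Chen's paper, so the original proof does not cover the
family either.
\end{abstract}

\maketitle

\section{Introduction}

Fintushel \cite{F1,F2} classified circle actions on oriented $4$-manifolds by their weighted orbit
spaces. Pao \cite{Pao} showed that when fixed points are present, a single manifold may carry infinitely
many inequivalent actions. Chen \cite{Chen} found that actions without fixed points are far more rigid,
provided the fundamental group has infinite center. Our aim is to give a short route to his two
finiteness theorems.

All $4$-manifolds in the statements are closed, connected and orientable, and actions are effective
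unless we say otherwise. Two actions are \emph{equivalent} if they are equivariantly diffeomorphic
(homeomorphic, in the locally linear case). Keeping track of orientations would change our counts by a
factor of at most two. We write $z(G)$ for the center of a group $G$.

\begin{theorem}\label{actions}
Let $G$ be a finitely presented group such that
\begin{itemize}
\item[(i)] $z(G)$ is infinite cyclic;
\item[(ii)] $G$ is one-ended and is not the Klein bottle group;
\item[(iii)] every canonical JSJ decomposition of $G$, in the sense of \cite{RS}, has a vertex group
which is not an HNN extension of a finite cyclic group.
\end{itemize}
Then, up to equivalence, there are only finitely many fixed-point free circle actions, smooth or locally
linear, on $4$-manifolds with fundamental group $G$.
\end{theorem}

\begin{theorem}\label{manifolds}
Let $G$ be a finitely presented group with infinite center.
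\begin{itemize}
\item[(1)] The $4$-manifolds with fundamental group $G$ that admit a locally linear fixed-point free
circle action fall into finitely many homeomorphism classes.
\item[(2)] Suppose $G$ is not $\Z\times\Z_k$ with $k\geq2$. Then those that admit a smooth fixed-point
free circle action fall into finitely many diffeomorphism classes. For $G=\Z\times\Z_k$, the same holds
for the manifolds admitting such an action which is not knotted.
\end{itemize}
\end{theorem}

\begin{definition}\label{knotted}
Let $\s^2(a,b)$ be the sphere with cone points of orders $a$ and $b$. For coprime $a,b\geq2$ and a
nontrivial knot $K$, let $Y(a,b;K)$ be the orbifold obtained from $\s^1\times\s^2(a,b)$ by tying $K$
locally into the singular circle of multiplicity $b$. An action is \emph{knotted} if its orbit space is
some $Y(a,b;K)$.
\end{definition}

Theorem \ref{actions} contains \cite[Theorem 1.1]{Chen}. Theorem \ref{manifolds} is
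\cite[Theorem 1.2]{Chen} except in one respect: \emph{we do not prove finiteness of diffeomorphism
types for knotted actions with group $\Z\times\Z_k$, $k\geq 2$.} Chen's statement includes these actions,
but his proof overlooks them. It relies on \cite[Lemma 5.2]{Chen}, which fails for $Y(a,b;K)$; see
Remark \ref{gap}.

By an \emph{$\s^1$-manifold} we mean a $4$-manifold $X$ with a smooth fixed-point free circle action. Its
\emph{orbit class} is the central element $h\in\pi_1(X)$ represented by a principal orbit. The action is
\emph{injective} if $h$ has infinite order. The next theorem replaces \cite[Theorem 1.4]{Chen}.

\begin{theorem}\label{noninj}
Let $X$ be a non-injective $\s^1$-manifold whose fundamental group has infinite center. Then $X$ is a
mapping torus of an elliptic $3$-manifold, or the action is knotted.
\end{theorem}

For injective actions, everything rests on the following statement. It needs no hypothesis on ends or on
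the rank of the center.

\begin{theorem}\label{pair}
Let $h_0$ be a central element of infinite order in a group $G$. Up to equivalence, there are only
finitely many $\s^1$-manifolds $X$ with $(\pi_1(X),h)\cong(G,h_0)$.
\end{theorem}

We keep Chen's idea of cutting $X$ along copies of $\s^1\times\s^2$ into irreducible pieces, and we use
the same results on $3$-orbifolds as he does. Chen then identifies the resulting splitting of $\pi_1(X)$
with a JSJ decomposition, compares edge groups geometrically, and classifies several special cases
separately. Three observations let us omit these steps.
\begin{itemize}
\item Modulo $\langle h\rangle$, or modulo the center, the edge groups are finite. An elementary argument
then shows that the vertex groups are canonical. The edges need only be counted.
\item If the orbit space is aspherical, we may change the action so that $h$ is a prescribed central
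element.
\item If all the pieces have spherical orbit spaces, we may forget the action. The gluing is then
controlled by the homotopy classes of finitely many loops.
\end{itemize}
The theory of Rips and Sela appears only to interpret hypothesis (iii) of Theorem \ref{actions}. No result
of \cite{Chen} is assumed. Several of our lemmas are standard, and we credit them where they occur.

A knotted action gives a smooth $s$-cobordism $W$ between lens spaces whose universal cover is a product
(Proposition \ref{scob}). A positive answer to the following question would remove the exception from
Theorem \ref{manifolds}. The question is a special case of \cite[Conjecture 1.1]{Chen06}.

\begin{question}
Is the $s$-cobordism $W$ of a knotted action always diffeomorphic to a product?
\end{question}

Section 2 collects background on $3$-orbifolds and proves two lemmas on trees. Section 3 sets up the
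decomposition into pieces, and Section 4 describes the pieces. Section 5 treats non-injective actions.
The finiteness theorems are proved in Section 6.

\section{Background and preliminary lemmas}

Let $X$ be an $\s^1$-manifold. The orbit map $\pi:X\to Y$ is a principal circle bundle over a closed
orientable $3$-orbifold whose singular set is a link. We write $G=\pi_1(X)$ and
$Q=\orb(Y)=G/\langle h\rangle$. Circle bundles over an orbifold are classified by the Euler class in the
second integral cohomology of its classifying space. A bundle has a flat connection when its real Euler
class vanishes.

The orbit space of a locally linear action is a topological $3$-manifold with a locally flat weighted
link, so it can be smoothed. Topological and smooth circle bundles over it have the same classification.
Hence every locally linear fixed-point free action is topologically equivalent to a smooth one (compare
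\cite{F2}), and we work smoothly from now on.

All $2$-suborbifolds are orientable. The bad ones are the $\s^2(a,b)$ with $a>b\geq1$. A $3$-orbifold is
\emph{discal} if it is a finite orthogonal quotient of $B^3$. It is \emph{irreducible} if it has no bad
$2$-suborbifold and every spherical $2$-suborbifold bounds a discal one. We use the following known facts.
In (O1)--(O4), $Y$ is a closed orientable $3$-orbifold without bad $2$-suborbifolds and $Q=\orb(Y)$.

\begin{itemize}
\item[(O1)] $Y$ can be cut along finitely many disjoint spherical $2$-suborbifolds into pieces which
become irreducible when capped with discal orbifolds \cite[Theorem 3.2]{BMP}.

\item[(O2)] $Y$ is finitely covered by a manifold. If $Y$ is irreducible, then either $Y=\s^3/Q$ with
$Q\subset SO(4)$ finite, or $Y=\R^3/Q$ for a smooth proper action. We call $Y$ \emph{spherical} or
\emph{aspherical} accordingly. In the second case $Q$ is one-ended. These are consequences of
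geometrization \cite{BLP,DL,MM,MT}.

\item[(O3)] Every isomorphism between the groups of two aspherical orbifolds is induced by a
diffeomorphism. This is \cite[proof of Corollary 5.3]{MM} when the manifold cover is Haken or Seifert
fibered, and Mostow rigidity otherwise. See also \cite{Tak}.

\item[(O4)] If $Y=\R^3/Q$ is aspherical and $q\in z(Q)$ has infinite order, then $q$ is the time-one map
of a flow on $\R^3$ commuting with $Q$. Indeed, a finite manifold cover is Seifert fibered \cite{CJ,Gab}.
So by \cite[Theorem 2.1]{MS}, $Y$ is modeled on $\mathbb E^3$, $\mathbb H^2\times\R$, $Nil$ or
$\widetilde{SL_2}$. The central element $q$ is then a translation, along the fibers in the last three
cases \cite[\S4]{Sc}. Conjugation acts linearly on these translations, so $Q$ centralizes the
one-parameter group through $q$.

\item[(O5)] An elliptic $3$-manifold has finite mapping class group \cite{Mc}. There are finitely many
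elliptic $3$-manifolds with fundamental group of a given order. Hence their mapping tori fall into
finitely many diffeomorphism classes.
\end{itemize}

A finite graph of groups is \emph{reduced} if the group of each edge with distinct endpoints is proper in
both vertex groups. Its Bass--Serre tree then has no proper invariant subtree. The next two lemmas are
standard; compare \cite[Lemmas 2.1 and 3.1]{Chen} for the first and \cite{GL} for the second.

\begin{lemma}\label{center}
Let $\Gamma$ be the fundamental group of a reduced graph of groups. Then either $z(\Gamma)$ lies in every
vertex group and every edge group, or the graph is a single loop and both edge maps are isomorphisms.
\end{lemma}

\begin{proof}
If a central element fixes a vertex of the tree, its fixed subtree is invariant and so is the whole tree.
If it fixes no vertex, its axis is invariant, so the tree is a line. Since $\Gamma$ commutes with a
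translation of this line, it acts by translations. All vertex and edge stabilizers then coincide, and the
quotient graph is a circle. Being reduced, it has one edge.
\end{proof}

\begin{lemma}\label{vertices}
Let $\Gamma$ be finitely generated. Consider the reduced graph of groups decompositions of $\Gamma$ with
finite edge groups and with finitely generated vertex groups having at most one end. They all have the same
number $n$ of vertices, the same vertex groups up to conjugacy, and at most $n-1+b_1(\Gamma)$ edges.
\end{lemma}

\begin{proof}
Let $T$ be the tree of such a decomposition. We claim that if $\Gamma_x\subset\Gamma_y$ for vertices $x,y$
of $T$, then $\Gamma_x=\Gamma_y$ and $x,y$ lie in one orbit. Suppose $x\neq y$, and let $e$ be the first
edge of the path from $x$ to $y$, with other endpoint $x_1$. Then $\Gamma_x$ fixes $e$, so
$\Gamma_x=\Gamma_e$ is finite. As the graph is reduced, $e$ projects to a loop, so $x_1$ is a translate of
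$x$. Comparing orders gives $\Gamma_{x_1}=\Gamma_x$. The claim follows by induction along the path.

Let $T'$ be a second such tree. A finitely generated group with at most one end fixes a vertex whenever it
acts on a tree with finite edge stabilizers \cite{SW}. So for each vertex $x$ of $T$ there are vertices
$x'$ of $T'$ and $y$ of $T$ with $\Gamma_x\subset\Gamma_{x'}\subset\Gamma_y$. By the claim these groups are
equal. By symmetry, $T$ and $T'$ have the same vertex stabilizers. By the claim again, vertex orbits
correspond bijectively to conjugacy classes of these stabilizers.

Finally, $\Gamma$ maps onto the fundamental group of the graph, which therefore has rank at most
$b_1(\Gamma)$.
\end{proof}

Given $Y$ without bad $2$-suborbifolds, we always choose a system $\{\Sigma_e\}$ as in (O1) with the
fewest members, possibly none. Let $Y_v$ be the capped pieces. Then $Q$ is the fundamental group of a
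graph of groups with vertex groups $Q_v=\orb(Y_v)$ and edge groups $Q_e=\orb(\Sigma_e)$. The map
$Q_e\to Q_v$ is injective by (O2), since $Q_e$ is the local group at the center of a cap. Compare
\cite[Lemma 2.4]{Chen} and \cite{Pe} for the following.

\begin{lemma}\label{reduced}
If $Q_e\to Q_v$ is onto, then the complement in $Y_v$ of the corresponding cap is discal. The graph of
groups is reduced.
\end{lemma}

\begin{proof}
If the map is onto, then $Y_v=\s^3/Q_v$. The cap is isotopic to the image of a round ball about a point
fixed by $Q_v$, so its complement is discal. Suppose the other endpoint $w$ of $e$ were different from
$v$. Discarding $\Sigma_e$ would then replace $Y_v$ and $Y_w$ by one copy of $Y_w$, contradicting
minimality.
\end{proof}

\section{Fiber sums and the fundamental group}

A \emph{tube} is a manifold $\s^1\times_{\Z_m}B^3$ with its natural circle action, where $m\geq1$ and
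$\Z_m\subset\s^1$ acts faithfully on $B^3$ by rotations. Every tube is diffeomorphic to $\s^1\times B^3$.

\begin{lemma}\label{neck}
Let $\Sigma\subset Y$ be a bad or spherical $2$-suborbifold, and let $N=\pi^{-1}(\Sigma)$. If $\pi_1(N)$
is infinite, then $\Sigma$ is spherical and $N$ is equivariantly diffeomorphic to the boundary of a tube.
\end{lemma}

\begin{proof}
A Seifert manifold with nonzero Euler number over a base of positive Euler characteristic has finite
fundamental group \cite{Sc}. So $N\to\Sigma$ is flat. That is, $N=\s^1\times_\Gamma\widetilde\Sigma$ for a
character of $\Gamma=\orb(\Sigma)$, where $\widetilde\Sigma$ is the universal orbifold cover. Since
$\s^1\times\widetilde\Sigma$ covers the manifold $N$, we have $\widetilde\Sigma=\s^2$, and $\Gamma$ acts
freely on $\s^1\times\s^2$. Every element of $\Gamma$ fixes a point of $\s^2$, so the character is
injective.
\end{proof}

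Now let $X$ be injective. By Lemma \ref{neck}, $Y$ has no bad $2$-suborbifolds, and we may identify each
$N_e=\pi^{-1}(\Sigma_e)$ with the boundary of a tube. Cut $X$ along every $N_e$ and cap both sides with
that tube. This gives $\s^1$-manifolds $X_v$ over the $Y_v$, which we call the \emph{pieces} of $X$. It is
Chen's fiber-sum decomposition.

Capping does not change fundamental groups. Put $G_v=\pi_1(X_v)$ and $G_e=\pi_1(N_e)\cong\Z$. Each $G_e$
contains $h$, which has infinite order in $G$, so the maps $G_e\to G_v$ are injective. Thus $G$ is the
fundamental group of a graph of groups with
\[
G_v/\langle h\rangle=Q_v,\qquad G_e/\langle h\rangle=Q_e .
\]
It is reduced by Lemma \ref{reduced}.

To recover $X$ we need $M=\bigsqcup X_v$ and two embeddings of a tube in $M$ for each edge, all with
disjoint images. We delete the interiors and identify the boundaries in pairs by the parametrizations.
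Call this operation \emph{summing} $M$ along the given pairs.

\begin{lemma}\label{sum}
Fix an integer $n$ and a closed orientable $4$-manifold $M$, possibly disconnected.
\begin{itemize}
\item[(1)] Fix a fixed-point free circle action on $M$. Summing along at most $n$ pairs of equivariantly
embedded tubes gives finitely many equivalence classes of actions.
\item[(2)] Fix a finite set of free homotopy classes of loops in $M$. Summing along at most $n$ pairs of
embeddings of $\s^1\times B^3$ with cores in these classes gives finitely many diffeomorphism classes.
\end{itemize}
\end{lemma}

\begin{proof}
By isotopy extension, it suffices to show that the embeddings form finitely many isotopy classes,
equivariant ones in case (1).

(1) Only finitely many kinds of tube occur in $M$. By uniqueness of invariant tubular neighborhoods, an
embedded tube is determined up to isotopy by a point of its core orbit and an equivariant orthonormal frame
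of the slice at that point. For a given orbit these choices form a compact manifold. The core orbits
themselves give a configuration of distinct points in the orbit space. Each point lies either in the
complement of the singular link or on one of its finitely many circles. The space of such configurations
has finitely many components, and hence so does the space of all the choices.

(2) Homotopic embeddings of a closed $1$-manifold in a $4$-manifold are isotopic. Each circle has four
homotopy classes of normal framings, counting both orientations.
\end{proof}

\section{Irreducible $\s^1$-manifolds}

Lemma \ref{asph} belongs to the theory of injective torus actions of Conner and Raymond; see \cite{LR}. The
proof of its third part uses Kostant's formula for lifting a vector field \cite{Ko}.

\begin{lemma}\label{asph}
Let $X$ be an $\s^1$-manifold whose orbit space $Y$ is aspherical.
\begin{itemize}
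\item[(1)] The action is injective. Among such actions, it is determined up to equivalence by the pair
$(G,h)$.
\item[(2)] The center of $Q$ is torsion-free. In particular, $h$ is not a proper power of a central
element of $G$.
\item[(3)] Every $c\in z(G)$ is represented by the orbits of some smooth, possibly ineffective, circle
action on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The pullback of $X$ to $\R^3$ is $\s^1\times\R^3$, so $h$ has infinite order. The classifying space of
$Y$ is a $K(Q,1)$, and the Euler class is the class of the extension $1\to\Z\to G\to Q\to1$. An isomorphism
$(G,h)\to(G',h')$ induces an isomorphism $Q\to Q'$ matching the extension classes. By (O3) it is induced by
a diffeomorphism $Y\to Y'$. This diffeomorphism matches the Euler classes, so it lifts to a bundle
isomorphism.

(2) Suppose $q\in z(Q)$ has prime order. It preserves orientation, so by Smith theory its fixed set in
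$\R^3$ is a properly embedded line. The group $Q$ acts properly on this line and is therefore virtually
cyclic. This is impossible, since $Q$ is one-ended. If $h=c^m$ with $c$ central, then $c$ has finite order
in $Q$. So $c\in\langle h\rangle$ and $m=\pm1$.

(3) Let $q\in z(Q)$ be the image of $c$. By (2) and (O4), there is a $Q$-invariant vector field $V$ on
$\R^3$ with time-one map $q$; take $V=0$ if $q=1$. It generates a circle action on $Y$. Averaging a
$2$-form over this action preserves its cohomology class. So $X\to Y$ has a connection form $\theta$ whose
curvature $\omega$ is $V$-invariant.

The universal cover $\widetilde X$ is a principal $\R$-bundle over $\R^3$. Let $\xi$ generate the
$\R$-action, with $\theta(\xi)=1$, and let $\widehat V$ be the horizontal lift of $V$. The form
$\iota_V\omega$ is closed, so $\iota_V\omega=-df$ for a function $f$ on $\R^3$. Put
\[
U=\widehat V+f\xi,\qquad\text{so that}\qquad L_U\theta=\iota_V\omega+df=0 .
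\]
The time-one map of $U$ and the deck transformation $c$ are bundle automorphisms that cover $q$ and
preserve $\theta$. They therefore differ by a constant translation. After adding a constant to $f$, we may
assume they are equal.

Let $g\in G$. Since $\widehat V$, $\xi$ and $df$ are invariant under $g$, we have $g_*U=U+\lambda\xi$ for a
constant $\lambda$. The time-one map of the left side is $gcg^{-1}=c$. That of the right side is $c$
followed by translation by $\lambda$. Hence $\lambda=0$. So $U$ descends to $X$, where its flow has period
one and its orbits represent $c$.
\end{proof}

\begin{lemma}\label{sph}
Let $X$ be an $\s^1$-manifold whose orbit space $Y$ is spherical.
\begin{itemize}
\item[(1)] Given $|Q|$, there are finitely many possibilities for $X$ up to equivalence.
\item[(2)] $X$ is a mapping torus of an elliptic manifold $\s^3/F$, and $F$ is the set of torsion elements
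of $G=F\rtimes\Z$.
\item[(3)] If a nontrivial central element of $Q$ fixes a point of $\s^3$, then $G$ is the product of $\Z$
and a finite cyclic group.
\end{itemize}
\end{lemma}

\begin{proof}
The real second cohomology of $Y$ vanishes, so $X=\s^1\times_Q\s^3$ for a character $\rho:Q\to\s^1$. Since
$SO(4)$ has finitely many conjugacy classes of subgroups of each finite order, (1) follows. The group
$F=\ker\rho$ acts freely on $\s^3$, and $X\to\s^1/\rho(Q)$ is a bundle with fiber $\s^3/F$. This gives (2).

For (3), the given element fixes exactly a great circle $C$, and $Q$ preserves $C$. An element reversing
$C$ would fix a point of $C$. But the singular set of $Y$ is a link, so the stabilizer of that point
consists of rotations about one axis, which must be $C$. Hence no element reverses $C$, and $Q$ lies in a
torus $SO(2)\times SO(2)$. As a central extension of $Q$ by $\Z$ with class given by $\rho$, the group $G$
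embeds in $\R\times Q$, so it is abelian. Finally, $F$ acts freely on $C$ and so is cyclic.
\end{proof}

\section{Non-injective actions}

\begin{proof}[Proof of Theorem \ref{noninj}]
Since $h$ has finite order, $z(Q)$ is infinite. It suffices to show that either the action is knotted, or
$Y$ fibers over the circle with a bad or spherical fiber $\Sigma$. In the latter case $X$ fibers over the
circle with fiber $L=\pi^{-1}(\Sigma)$. The group $\pi_1(L)$ injects into $G$ and is an extension of the
finite group $\orb(\Sigma)$ by $\langle h\rangle$. So it is finite, and the Seifert manifold $L$ is
elliptic.

\emph{Case 1: $Y$ has no bad $2$-suborbifold.} The group $Q$ is infinite, and $Y$ is not aspherical by
Lemma \ref{asph}(1). So the graph of groups of Lemma \ref{reduced} has an edge. Its edge groups are finite.
By Lemma \ref{center}, it is a single loop and both edge maps are isomorphisms. By Lemma \ref{reduced}, the
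complement of one cap in $Y_v$ is $B^3/Q_v$. The other cap is centered at a point fixed by $Q_v$, which we
can move to the origin through such points. Thus $Y$ cut along $\Sigma_e$ is $\Sigma_e\times I$, as
required.

\emph{Case 2: $Y$ contains $\Sigma=\s^2(a,b)$ with $a>b\geq1$.} The singular circle $\gamma$ through the
cone point of order $a$ meets $\Sigma$ exactly once. A regular neighborhood of $\Sigma\cup\gamma$ is
therefore $Y_0=\s^1\times\s^2(a,b)$ with a discal neighborhood of a point of multiplicity $b$ removed. So
$Y$ is a connected sum $Y_0\#Y_1$ along $\s^2(b,b)$. Let $K$ be the circle of multiplicity $b$ in $Y_1$ at
which the sum is formed; if $b=1$, take $K$ to be a small unknot. Let $\mu$ be its meridian, and put
$d=\gcd(a,b)$.

We have $\orb(Y_0)=\Z\times\Z_d$, with $\Z_d$ generated by $\mu$. Van Kampen's theorem gives
\[
Q=\langle\, Q_1,\,t \mid t\mu t^{-1}=\mu\,\rangle,\qquad
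Q_1=\orb(Y_1)/\langle\!\langle\mu^d\rangle\!\rangle .
\]
This is an HNN extension over the finite group $\langle\mu\rangle\subset Q_1$, so $Q_1=\langle\mu\rangle$
by Lemma \ref{center}. Killing all meridians shows that the underlying manifold of $Y_1$ is simply
connected, so it is $\s^3$. A singular circle other than $K$ would survive in the abelianization of
$Q_1/\langle\mu\rangle$, so there is none. Thus $Y$ is $Y_0$ with $K$ tied into one circle.

If $K$ is trivial, then $Y=Y_0$ fibers over the circle. Suppose $K$ is nontrivial, so that $b\geq2$. If
$d>1$, the $d$-fold cyclic branched cover of $K$ is simply connected, because $Q_1$ is cyclic. This
contradicts the Smith conjecture, proved in \cite{MB}. So $d=1$ and the action is knotted.
\end{proof}

Knotted actions are related to the twist-spin actions of \cite{Pao}. As the next proof shows, they arise
from knot surgery in the sense of \cite{FS}.

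\begin{proposition}\label{scob}
Let the action on $X$ be knotted. Then $G\cong\Z\times\Z_k$ for some $k\geq1$. The manifold $X$ is obtained
by gluing the ends of a smooth $s$-cobordism $W$ from a lens space $L$ with group $\Z_k$ to itself, where
$L=\s^3$ if $k=1$. Moreover:
\begin{itemize}
\item[(1)] the universal cover of $W$ is diffeomorphic to $\s^3\times I$;
\item[(2)] for each $k$, these manifolds $X$ fall into finitely many homeomorphism classes.
\end{itemize}
\end{proposition}

\begin{proof}
Let $D\subset\s^1\times\s^2(a,b)$ be a solid torus whose core is a meridian of the circle of multiplicity
$b$. Tying in $K$ replaces $D$ by the exterior $E$ of $K$. There is a map $p_0:E\to D$ which is the identity
on the common boundary and an isomorphism on integral homology.

Take a fiber $\Sigma=\s^2(a,b)$ missing $D$, put $L=\pi^{-1}(\Sigma)$, and let $W$ be $X$ cut along $L$.
Since $\orb(\Sigma)=1$, the orbit class generates $\pi_1(L)$. This group has finite order $k$ by Lemma
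\ref{neck}, so $L$ is a lens space. The group of the orbit space of $W$ is normally generated by two
meridians, both represented in $\Sigma$. It is therefore trivial, and $h$ also generates $\pi_1(W)$.

Since $H^2(E;\Z)=0$, we have $\pi^{-1}(E)=\s^1\times E$. After changing this trivialization by a map
$E\to\s^1$, we may assume that $\pi_1(\{1\}\times E)\to\pi_1(W)$ is trivial. Replacing $\s^1\times E$ by
$\s^1\times D$ turns $W$ into a circle bundle over $\Sigma\times I$, that is, into $L\times I$. Extending
$\mathrm{id}\times p_0$ by the identity gives a map
\[
p:W\to L\times I
\]
which is the identity on the boundary. The map $\pi_1(L)\to\pi_1(W)$ is onto and is split by $p$. So $p$ is
an isomorphism on $\pi_1$.

Over $\s^1\times E$, the lift of $p$ to universal covers is the product of $p_0$ with the identity of the
$k$-fold cover of $\s^1$. The chain map of $p_0$ is an equivalence over $\Z$, and $Wh(1)=0$. By the sum and
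product formulas for Whitehead torsion, $p$ is a simple homotopy equivalence. Hence $W$ is an
$s$-cobordism and $G=\langle h\rangle\rtimes\Z=\Z_k\times\Z$.

(1) A finite cover of the circle acts on the universal cover $\widetilde W$, and its actions on the two
boundary spheres are linear. Capping with two balls gives a homotopy $4$-sphere with a nontrivial smooth
circle action. Such a manifold is diffeomorphic to $\s^4$, by \cite{F2,Pao} and the $3$-dimensional
Poincar\'e conjecture. By the disc theorem, $\widetilde W\cong\s^3\times I$.

(2) The map $p$ defines an element of the simple topological structure set $\mathcal S$ of $L\times I$
relative to the boundary. Since $\Z_k$ is finite, the surgery sequence
\[
L_5^s(\Z[\Z_k])\to\mathcal S\to H^4(L\times I,\partial;\Z)\oplus H^2(L\times I,\partial;\Z_2)
\]
is exact \cite[\S11.3]{FQ}. The first group is finite \cite{Wall}. The $H^4$-coordinate measures a
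difference of signatures and so vanishes on $\mathcal S$. Thus $\mathcal S$ is finite, and there are
finitely many $W$ up to homeomorphism relative to the boundary. By (O5), there are finitely many choices
of $L$, and finitely many gluing maps up to isotopy.
\end{proof}

\begin{remark}\label{gap}
Knotted actions exist for every $k$. Choose $a,b\geq 2$ prime to each other and to $k$. Let $\s^1$ act on
$\s^3$ with weights $a,b$, and put $L=\s^3/\Z_k$. In $\s^1\times L$, replace $\s^1\times D$ by
$\s^1\times E$ as above.

Lemma 5.2 of \cite{Chen} asserts that an orientable $3$-orbifold whose singular set is a link, and whose
group has infinite center, is Seifert fibered. Take $Y(5,3;K)$ with $K$ hyperbolic. Its group is $\Z$. If
it were Seifert fibered, its singular circles would be fibers, since their multiplicities are odd. Their
complement would then be Seifert fibered. But this complement contains the hyperbolic manifold $E$, with
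$\partial E$ incompressible. The error is in the last paragraph of the proof in \cite{Chen}, where the
normal closure of a meridian is taken to be cyclic. The lemma is used there to prove Theorem 1.4, and
through it the two-ended case of Theorem 1.2.
\end{remark}

\section{Proofs of the finiteness theorems}

For each $\s^1$-manifold under consideration, we fix an identification of its fundamental group with $G$.

\begin{proof}[Proof of Theorem \ref{pair}]
Choose the identifications so that $h=h_0$. Each $Q_v$ is finite or one-ended, so Lemma \ref{vertices}
applies to $G/\langle h_0\rangle$. It shows that the number of edges is bounded, and that the list of pairs
$(G_v,h_0)$ does not depend on $X$. By Lemmas \ref{asph}(1) and \ref{sph}(1), there are finitely many
possibilities for $\bigsqcup X_v$ up to equivalence. Now apply Lemma \ref{sum}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions}]
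By Theorem \ref{noninj} and Proposition \ref{scob}, a non-injective action would make $G$ two-ended. So
every action is injective. By Theorem \ref{pair}, it suffices to show that $h$ generates $Z=z(G)$.

The group $G$ is neither $\Z^2$ nor the Klein bottle group. So by Lemma \ref{center}, $Z$ lies in all
vertex and edge groups of every reduced splitting of $G$ over infinite cyclic groups. Suppose
$\langle h\rangle\neq Z$. Then $Z/\langle h\rangle$ is a nontrivial finite central subgroup of each $Q_v$.
By Lemma \ref{asph}(2), every $Y_v$ is spherical. Since $G$ is one-ended, the graph has an edge, and hence
every vertex meets an edge. So $Z/\langle h\rangle\subset Q_e\subset Q_v$ fixes a point of $\s^3$. By Lemma
\ref{sph}(3), each $G_v$ is the product of $\Z$ and a finite cyclic group.

This contradicts (iii), as follows. For any nontrivial one-edge splitting of $G$ over $\Z$, the group $Z$
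has finite index in the edge group and acts trivially on the tree. Hence each such edge group is elliptic
in every other such splitting. Consequently a canonical JSJ decomposition has no maximal quadratically
hanging vertex, and each of its vertex groups is elliptic in every splitting over $\Z$
\cite[Theorem 7.1]{RS}. Each vertex group is thus conjugate to an infinite subgroup of some $G_v$. It is
therefore isomorphic to some $\Z\times\Z_n$, which is an HNN extension of $\Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
We first deal with non-injective actions. If $X$ is a mapping torus of an elliptic $3$-manifold, the group
of the fiber is the set of torsion elements of $G$. So (O5) leaves finitely many diffeomorphism classes. By
Theorem \ref{noninj}, the only other non-injective actions are the knotted ones. For them
$G=\Z\times\Z_k$, and Proposition \ref{scob}(2) gives finitely many homeomorphism classes. If $k=1$, then
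$X$ is a mapping torus of $\s^3$ by Proposition \ref{scob}(1), and so has already been counted.

It remains to show that injective $\s^1$-manifolds with group $G$ fall into finitely many diffeomorphism
classes. By (O2) and Lemma \ref{center}, each of them belongs to one of five families.

\smallskip
(a) \emph{$Y$ is spherical.} Apply Lemma \ref{sph}(2) and (O5).

\smallskip
(b) \emph{$Y$ is aspherical.} Let $h_0\in G$ be the orbit class of one fixed member of this family. By
Lemma \ref{asph}(3), every member has a circle action whose orbits represent $h_0$. This action has no
fixed points, because $h_0\neq1$. It is effective, because $h_0$ is not a proper power of a central element
by Lemma \ref{asph}(2). Apply Theorem \ref{pair}.

\smallskip
(c) \emph{The graph is a single loop and both edge maps are isomorphisms.} Then $G_v\cong\Z$, so $Y_v$ is
spherical and $X_v$ is a mapping torus of $\s^3$. Both cores generate $\pi_1(X_v)$. Apply (O5) and Lemma
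\ref{sum}(2).

\smallskip
In the last two families the graph has an edge, and $Z=z(G)$ lies in every edge group. In particular, $Z$
is infinite cyclic.

\smallskip
(d) \emph{Some $Y_v$ is aspherical.} By Lemma \ref{asph}(2), $h$ is one of the two generators of $Z$. Apply
Theorem \ref{pair}.

\smallskip
(e) \emph{Every $Y_v$ is spherical.} Then $G/Z$ is the fundamental group of a reduced graph of the finite
groups $G_v/Z$ and $G_e/Z$. By Lemma \ref{vertices}, the number of edges is bounded, and the list of pairs
$(G_v,Z)$ does not depend on $X$. By Lemma \ref{sph}(2) and (O5), there are finitely many diffeomorphism
classes of $\bigsqcup X_v$. Each core in $X_v$ generates a subgroup of $G_v=F\rtimes\Z$ of index at most
$[G_v:Z]$. Its image in $G_v/F=\Z$ therefore has absolute value at most $[G_v:Z]$. As $F$ is finite, this
leaves finitely many homotopy classes. Apply Lemma \ref{sum}(2).
\end{proof}

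\begin{thebibliography}{99}

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of
Math. 162 (2005), 195--290.

\bibitem{BMP} M. Boileau, S. Maillot and J. Porti, \emph{Three-dimensional orbifolds and their geometric
structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

\bibitem{CJ} A. Casson and D. Jungreis, \emph{Convergence groups and Seifert fibered 3-manifolds}, Invent.
Math. 118 (1994), 441--456.

\bibitem{Chen06} W. Chen, \emph{Smooth $s$-cobordisms of elliptic 3-manifolds}, J. Differential Geom. 73
(2006), 413--490.

\bibitem{Chen} W. Chen, \emph{Fixed-point free circle actions on 4-manifolds}, Algebr. Geom. Topol. 15
(2015), 3253--3303. Our references are to the text of arXiv:1303.0852.

\bibitem{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite
group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

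\bibitem{F1} R. Fintushel, \emph{Circle actions on simply connected 4-manifolds}, Trans. Amer. Math. Soc.
230 (1977), 147--171.

\bibitem{F2} R. Fintushel, \emph{Classification of circle actions on 4-manifolds}, Trans. Amer. Math. Soc.
242 (1978), 377--390.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998),
363--400.

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{Gab} D. Gabai, \emph{Convergence groups are Fuchsian groups}, Ann. of Math. 136 (1992), 447--510.

\bibitem{GL} V. Guirardel and G. Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. 1 (2007),
135--181.

\bibitem{Ko} B. Kostant, \emph{Quantization and unitary representations}, Lecture Notes in Math. 170,
Springer, 1970, 87--208.

\bibitem{LR} K. B. Lee and F. Raymond, \emph{Seifert fiberings}, Math. Surveys Monogr. 166, Amer. Math.
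Soc., 2010.

\bibitem{Mc} D. McCullough, \emph{Isometries of elliptic 3-manifolds}, J. London Math. Soc. 65 (2002),
167--182.

\bibitem{MM} D. McCullough and A. Miller, \emph{Manifold covers of 3-orbifolds with geometric pieces},
Topology Appl. 31 (1989), 169--185.

\bibitem{MS} W. Meeks and P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986),
287--346.

\bibitem{MB} J. Morgan and H. Bass (eds.), \emph{The Smith conjecture}, Academic Press, 1984.

\bibitem{MT} J. Morgan and G. Tian, \emph{The geometrization conjecture}, Clay Math. Monogr. 5, Amer. Math.
Soc., 2014.

\bibitem{Pao} P. S. Pao, \emph{Nonlinear circle actions on the 4-sphere and twisting spun knots}, Topology
17 (1978), 291--296.

\bibitem{Pe} C. Petronio, \emph{Spherical splitting of 3-orbifolds}, Math. Proc. Cambridge Philos. Soc. 142
(2007), 269--287.

\bibitem{RS} E. Rips and Z. Sela, \emph{Cyclic splittings of finitely presented groups and the canonical JSJ
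decomposition}, Ann. of Math. 146 (1997), 53--109.

\bibitem{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{SW} P. Scott and C. T. C. Wall, \emph{Topological methods in group theory}, London Math. Soc.
Lecture Note Ser. 36, 1979, 137--203.

\bibitem{Tak} Y. Takeuchi, \emph{Waldhausen's classification theorem for finitely uniformizable
3-orbifolds}, Trans. Amer. Math. Soc. 328 (1991), 151--200.

\bibitem{Wall} C. T. C. Wall, \emph{Classification of Hermitian forms VI: group rings}, Ann. of Math. 103
(1976), 1--80.

\end{thebibliography}

\end{document}
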